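\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Div}{{\rm div\,}}
\newcommand{\med}{\mathfrak a}
\newcommand{\Good}{\mathcal G}
\newcommand{\Bad}{\mathcal B}

\begin{document}

\title[Attracting particles in rough flows]{Attracting Brownian particles in rough incompressible flows: the exact blow-up threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ Brownian particles in $\R^d$, $d\geq2$, that interact through a kernel of order $|x|^{-1}$ and are carried by a divergence-free flow in $L^\infty_t{\rm BMO}^{-1}$. The diffusivity may be merely measurable, and the kernel need not be a gradient, odd or small. Suppose that its divergence is no more concentrated than that of $\theta x/|x|^2$, where $\theta<2d$; in the plane this is the Keller--Segel condition $8\pi$. We prove that for all large $N$ the regularized systems converge, from every initial configuration, to one and the same strong Feller diffusion. This diffusion satisfies collision estimates uniform in $N$ and propagates chaos. For $\theta\geq2d$ the estimates fail in every flow. The proof uses neither a Hardy inequality nor an invariant measure. It transfers a smoothing estimate from the mean-field equation to the particles by induction on scales.
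\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the particle system
\begin{equation}\label{sde}
dX^i_t=-b^i(X_t)\,dt+(\nabla a-q)(t,X^i_t)\,dt+\sqrt{2a(t,X^i_t)}\,dB^i_t,\qquad
b^i(x)=\frac1N\sum_{j\neq i}K(x^i-x^j),
\end{equation}
where $1\leq i\leq N$ and $B^i$ are independent Brownian motions in $\R^d$, $d\geq2$. An isolated particle has generator $L=\nabla\cdot a\nabla-q\cdot\nabla$. The diffusivity $a$ is measurable, the velocity $q$ is a divergence-free distribution in ${\rm BMO}^{-1}$, and $|K(x)|\leq\Lambda/|x|$. All three are critical for the parabolic scaling. The question is how strong an attraction the particles can withstand without blowing up.

\begin{example}[Keller--Segel particles in a turbulent flow]\label{ex1}
Let $a=I$ and $K(x)=\theta x/|x|^2$. If $q=0$, then $\frac12\sum_i|X^i-\bar X|^2$, with $\bar X$ the barycentre, is a squared Bessel process of dimension $(N-1)(d-\frac\theta2)$. So the particles collapse for good when $\theta\geq2d$.

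With a stationary flow $q\in{\rm BMO}^{-1}$, this is the central example of Kinzebulatov and Vafadar \cite{KV}. For $d\geq3$ they construct the Feller process when $\theta<2(d-2)$, and in a somewhat larger range if $d\leq6$. They rely on the many-particle Hardy inequality. In the plane, which is the case of chemotaxis, that inequality is unavailable, and their result requires $q=0$ and $\theta<CN^{-2}$.
\end{example}

\subsection{Result \#1}
We reach the threshold $2d$ in every dimension $d\geq2$, in every such flow, and for general kernels. The size $\Lambda$ of the kernel is not restricted. Only its divergence is, by the condition
\begin{equation}\label{intro_cond}
(\Div K)_+\text{ is no more concentrated than }\theta\,\Div\frac{x}{|x|^2},\qquad\theta<2d.
\end{equation}
In the plane this says that $(\Div K)_+$ has mass less than $8\pi$. For $N\geq N_0$, Theorem \ref{thm_wp} gives a strong Feller diffusion that starts from every configuration, including the total collision, and does not depend on the regularization. There are no collisions if $d\geq3$, and only binary ones if $d=2$. This rests on Theorem \ref{thm_est}: any fixed number of tagged particles come close to each other with almost the same probability as independent Brownian motions, uniformly in $N$.

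\subsection{Result \#2}
In the same generality the system propagates chaos (Theorem \ref{thm_chaos}). No cutoff is used, and the limiting density need not be smooth.

\subsection{Optimality}
If $\theta\geq2d$ in Example \ref{ex1}, then the collision estimate fails for every flow and every $N$ (Theorem \ref{thm_sharp}). In this sense the threshold is exactly $2d$, whatever the flow. A lower bound on $N$ is also needed. When $q=0$ and $(N-1)(d-\frac\theta2)\leq1$, the Bessel process above shows that the drift is not integrable along paths that leave a total collision. Hence $N_0$ must tend to infinity as $\theta\uparrow2d$.

Unlike \cite{KV}, we assume that $K$ is differentiable away from the origin, and we do not compute $N_0$. As in \cite{KV}, uniqueness means uniqueness of the limit of regularized systems.

\subsection{Literature}
1) For $K=\theta x/|x|^2$, $a=I$ and $q=0$ there is a detailed theory, due to Cattiaux--P\'ed\`eches \cite{CP}, Fournier--Jourdain \cite{FJ}, Fournier--Tardy \cite{FT} and Tardy \cite{T1}. In the plane Tardy \cite{T2} recently proved uniqueness in law and the Feller property up to blow-up. These results are finer than ours for that kernel. They use its symmetry, its Gibbs weight or the Bessel structure, all of which are destroyed by a flow.

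2) Form-boundedness \cite{K,KV} allows general drifts, but the known results stop short of $2d$. Boutiah--Kinzebulatov--Madou \cite{BKM} obtain heat kernel bounds for $d\geq3$ and $\theta<2(d-2)$, also under non-reversible perturbations that preserve the Gibbs weight. The need for a well-posedness theory of noisy particle systems at the critical singularity is pointed out by Nguyen--Serfaty \cite{NS}. Divergence-free interactions go back to Osada \cite{O}.

3) Mean-field limits for attractive logarithmic interactions on the torus are due to Bresch--Jabin--Wang \cite{BJW}; see also \cite{CRS}. They concern gradient kernels and sufficiently regular solutions of the limiting equation.

\subsection{Main instruments: symmetrization, entropy and induction on scales}
The threshold enters only through the mean-field equation, whose solutions satisfy $\|f_t\|_\infty\leq Ct^{-d/2}$ in every flow. We prove this by symmetrization and comparison with a steady state, following ideas of \cite{DNR,BKLN,KY}.

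To pass to the particles, suppose that the collision estimates hold at all scales below $1$, with a possibly huge constant $A$. This suffices for a mean-field limit at scale $1$. Therefore, if $N$ is large, a tagged particle feels a drift of size $Ct^{-1/2}$, where $C$ does not depend on $A$. The estimates at scale $1$ follow with a better constant, and the induction closes. The scheme recalls the compactness method of Avellaneda--Lin \cite{AL}.

The mean-field limit is a relative entropy argument in the spirit of \cite{JW}. In the plane the true entropy is infinite, because of binary collisions. We discard short time intervals around close encounters and pay for them with the H\"older continuity of solutions to the one-particle equation. The only estimates on the medium that this requires are the Gaussian bounds of Qian--Xi \cite{QX}.

\subsection{Structure of the paper}
Sections \ref{not_sect}--\ref{main_sect} contain the definitions and the theorems. Section \ref{aux_sect} treats bounded drifts. The theorems are proved in Sections \ref{est_sect}--\ref{chaos_sect} from three propositions, whose proofs occupy Sections \ref{pde_sect}--\ref{mf_sect}.

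\section{Notations}\label{not_sect}

We write $B_r(x)$ for a ball, $B_r=B_r(0)$, $\omega_d=|B_1|$, and $f^*$ for the symmetric decreasing rearrangement of $f\geq0$. A configuration is $x=(x^1,\dots,x^N)$, and $x^J=(x^i)_{i\in J}$. The empirical measure is $\mu_t=\frac1N\sum_i\delta_{X^i_t}$. Relative entropy is denoted by $H(\cdot|\cdot)$. For a finite signed measure $\sigma$ on $\R^d$,
$$
\|\sigma\|_*:=\sup\{\langle\sigma,h\rangle\mid \|h\|_\infty\leq1,\ \|\nabla h\|_\infty\leq1,\ \|h\|_{2d}\leq1\}.
$$
This norm metrizes weak convergence of probability measures.

Let $\gamma_\eta$ be a standard mollifier supported in $B_\eta$. Put $K_\eta=\gamma_\eta*K$ and $U_\eta(x)=(|x|+\eta)^{-1}$. Every probability density $f$ satisfies
\begin{equation}\label{pot}
\|U_0*f\|_\infty\leq C\|f\|_\infty^{1/d}.
\end{equation}

\section{Classes of media and kernels}

\begin{definition}
The class $\mathbf A_M$ of \emph{media} consists of pairs $\med=(a,Q)$ of Borel matrix fields on $\R\times\R^d$ such that
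$$
a=a^\top,\quad I\leq a\leq MI,\qquad Q=-Q^\top\in L^2_{\rm loc},\quad \|Q(t,\cdot)\|_{\rm BMO}\leq M.
$$
The flow is $q=\nabla Q$, where $(\nabla Q)_j=\sum_i\partial_iQ_{ij}$.
\end{definition}

\begin{definition}
The class $\mathbf K_{\theta,\Lambda}$ consists of vector fields $K\in C^1(\R^d\setminus\{0\})$ such that
\begin{equation}\label{K1}\tag{$K_1$}
|K(x)|\leq\Lambda|x|^{-1},\qquad|\nabla K(x)|\leq\Lambda|x|^{-2},
\end{equation}
and such that $\Div K\leq V$ in the sense of distributions, for a measure $V\geq0$ with
\begin{equation}\label{K2}\tag{$K_2$}
V(E)\leq\theta\,d\,\omega_d^{2/d}|E|^{1-2/d}\quad\text{whenever }|E|>0.
\end{equation}
\end{definition}

For $V=\theta\,\Div(x/|x|^2)$ there is equality in \eqref{K2} on centred balls. This is the meaning of \eqref{intro_cond}. The class contains screened kernels $\theta\chi(|x|)x/|x|^2$, with $0\leq\chi\leq1$ decreasing and $r\chi'(r)$ bounded. One can add any divergence-free field satisfying \eqref{K1}, for instance an arbitrary multiple of the Biot--Savart kernel, without changing $\theta$.

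The rescaling $X_t\mapsto\ell^{-1}X_{\ell^2t}$ replaces $K$ by $\ell K(\ell\,\cdot)$ and $\med$ by $\med(\ell^2\cdot,\ell\,\cdot)$. Both classes are invariant under it and under time shifts. Also $K_\eta\in\mathbf K_{\theta,C\Lambda}$, and
\begin{equation}\label{moll}
|K_\eta|\leq C\Lambda U_\eta,\qquad|\nabla K_\eta|\leq C\Lambda U_\eta^2,\qquad|K-K_\eta|\leq C\Lambda\eta^{1/10}|x|^{-11/10}.
\end{equation}

\begin{definition}\label{def_approx}
A medium or a kernel is \emph{regular} if it is smooth and bounded with all its derivatives. An \emph{approximation} of $(\med,K)$ is a sequence of regular $\med_n\in\mathbf A_M$, $K_n\in\mathbf K_{\theta,\Lambda}$ such that $\med_n\to\med$ in $L^2_{\rm loc}$ and $K_n\to K$ locally uniformly on $\R^d\setminus\{0\}$.
\end{definition}

Approximations exist once $M$ and $\Lambda$ are enlarged by a dimensional factor: one mollifies, and truncates $Q$ as in \cite{QX}, \cite[Sect.\,3.2]{KV}. We assume this done.

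\section{Main results}\label{main_sect}

Except in Theorem \ref{thm_sharp}, we fix $d\geq2$, $0<\theta<2d$, $\Lambda$ and $M$. For regular data, $\PP_{s,x}$ is the law of the solution of \eqref{sde} with $X_s=x$.

\begin{theorem}[Estimates uniform in $N$]\label{thm_est}
Let $k\geq5$ and $0<\kappa<1$. There are $N_0$ and $C$, depending only on $d,\theta,\Lambda,M,k,\kappa$, such that the following holds for all $N\geq N_0$, all regular $\med\in\mathbf A_M$, $K\in\mathbf K_{\theta,\Lambda}$, all $(s,x)$ and all $t,R,\rho>0$. For each $i$,
\begin{equation}\label{tail}
\PP_{s,x}\Big(\sup_{0\leq r\leq t}|X^i_{s+r}-x^i|\geq R\sqrt t\Big)\leq2e^{-R/C}.
\end{equation}
If $D$ is the distance to an affine subspace of $\R^{dN}$ of codimension $m\geq1$ whose equations involve at most $k$ particles, then
\begin{equation}\label{coll}
\PP_{s,x}\Big(\min_{(t-\rho^2)_+\leq r\leq t}D(X_{s+r})\leq\rho\Big)\leq C\Big(\frac{\rho}{\sqrt t+D(x)}\Big)^{m-\kappa}.
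\end{equation}
\end{theorem}

\begin{theorem}[Well-posedness]\label{thm_wp}
There is $N_0=N_0(d,\theta,\Lambda,M)$ such that, for all $N\geq N_0$, $\med\in\mathbf A_M$ and $K\in\mathbf K_{\theta,\Lambda}$, the following are true.
\begin{enumerate}[label=(\roman*)]
\item {\rm (Existence and approximation uniqueness)} For every $(s,x)\in\R\times\R^{dN}$, the laws of the approximating systems converge weakly on the space of continuous paths. The limit $\PP_{s,x}$ does not depend on the approximation.
\item {\rm (Strong Feller property)} The operators $P_{s,t}h(x)=\E_{s,x}h(X_t)$ form a strongly continuous Feller evolution family. For bounded Borel $h$, the function $(s,x)\mapsto P_{s,t}h(x)$ is locally H\"older continuous for $s<t$. For bounded continuous $h$, it is a weak solution of the backward Kolmogorov equation of \eqref{sde} off the collision set.
\item {\rm (Collisions)} The estimates of Theorem \ref{thm_est} hold for $\PP_{s,x}$, for $N$ as in that theorem. Almost surely, at every time $t>s$, no two particles coincide if $d\geq3$, and at most one pair coincides if $d=2$.
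\item {\rm (Classical weak solution)} If $a=I$ and $Q=0$, then $\E_{s,x}\int_s^t|b(X_r)|dr<\infty$ and $\PP_{s,x}$ is a weak solution of \eqref{sde}.
\end{enumerate}
\end{theorem}

The mean-field equation is
\begin{equation}\label{mf}
\partial_tf=\nabla\cdot a\nabla f+\Div\big((q+K*f)f\big).
\end{equation}
A \emph{bounded solution} is a weakly continuous curve of uniformly bounded probability densities that are the time marginals of the diffusion with generator $L-(K*f)\cdot\nabla$. The drift $K*f$ is bounded by \eqref{pot}, so this diffusion is well defined (Lemma \ref{lem_lin}).

\begin{theorem}[Propagation of chaos]\label{thm_chaos}
Let $\med\in\mathbf A_M$, $K\in\mathbf K_{\theta,\Lambda}$, and let $f_0$ be a bounded probability density. Then \eqref{mf} has a unique global bounded solution, and $\|f_t\|_\infty\leq C(d,\theta)t^{-d/2}$. If the particles of Theorem \ref{thm_wp} start independently with law $f_0$, then for every $T$
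$$
\lim_{N\to\infty}\sup_{0\leq t\leq T}\E\|\mu_t-f_t\|_*=0.
$$
\end{theorem}

\begin{theorem}[Sharpness in every flow]\label{thm_sharp}
Let $\theta\geq2d$, $N\geq2$, and let $(I,Q)\in\mathbf A_M$ be arbitrary. Let $\PP^\varepsilon_{s,x}$ correspond to the bounded kernel $\theta x/(|x|^2+\varepsilon^2)$. Then
$$
\inf_{\rho>0}\ \sup_{\varepsilon,s,t,x}\ \PP^\varepsilon_{s,x}\big(|X^1_{s+t}-X^2_{s+t}|<\rho\sqrt t\big)>0.
$$
\end{theorem}

For $\theta<2d$ and large $N$, the same supremum is at most $C\rho^{d-\kappa}$ by \eqref{coll}.

\section{Auxiliary results on bounded drifts}\label{aux_sect}

Let $\med\in\mathbf A_M$ be regular. By \cite[Theorem 2.1]{QX}, the transition density of $L$ satisfies
\begin{equation}\label{gauss}
C^{-1}h^{-d/2}e^{-C|x-y|^2/h}\leq p(s,x;s+h,y)\leq Ch^{-d/2}e^{-|x-y|^2/(Ch)},\qquad C=C(d,M).
\end{equation}
We call a diffusion with generator $L$ a \emph{free particle}.

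Suppose that two regular systems in this medium have drifts that differ by at most $R$ on a time interval of length $h$. Since $a\geq I$, Girsanov's theorem gives, for their path laws and any $Z\geq0$,
\begin{equation}\label{girs}
\E'Z\leq e^{CR^2h}(\E Z^{3/2})^{2/3},\qquad\|\PP'-\PP\|_{TV}\leq CR\sqrt h .
\end{equation}
The same holds for paths stopped before the difference of the drifts exceeds $R$.

The next lemma is Nash's oscillation argument, cf.\ \cite{FS}.

\begin{lemma}\label{lem_osc}
Let a Markov process in $\R^n$ satisfy the following conditions.
\begin{enumerate}[label=(\alph*)]
\item $\PP_{s,x}(|X_{s+h}-x|\geq R\sqrt h)\leq C_0e^{-R/C_0}$ for all $s,x,h,R$.
\item If $E$ fills at least half of a ball $B_\ell(x_0)$, then $\PP_{s,x}(X_{s_0+3\ell^2}\in E)\geq\epsilon$ for all $s_0$ and all $(s,x)\in[s_0,s_0+\ell^2]\times B_\ell(x_0)$.
\end{enumerate}
Then there are $\beta\in]0,1]$ and $C$, depending only on $C_0$ and $\epsilon$, such that the laws of $X_t$ under $\PP_{s,x}$ and $\PP_{s',x'}$ differ in total variation by at most
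\begin{equation}\label{tv}
C\Big(\frac{|x-x'|+|s-s'|^{1/2}}{\sqrt{t-s\vee s'}}\Big)^\beta .
\end{equation}
\end{lemma}

\begin{proof}
Let $0\leq h\leq1$, $u(r,y)=\E_{r,y}h(X_t)$ and $0=s\leq s'$. Let $o(\ell)$ be the oscillation of $u$ on $[0,\ell^2]\times B_\ell(x)$ if $\ell^2\leq t$, and $o(\ell)=1$ otherwise. Take $\Gamma\geq2$ and $\Gamma^2\ell^2\leq t$. Apply the Markov property at time $3\ell^2$, and truncate $u(3\ell^2,\cdot)$ to the range of $u$ on the cylinder of size $\Gamma\ell$. The truncation lies on one side of the midpoint of that range on half of $B_\ell(x)$. Hence (a) and (b) give
$$
o(\ell)\leq\Big(1-\frac\epsilon2\Big)o(\Gamma\ell)+C\sum_{j\geq1}e^{-\Gamma^j/C}o(\Gamma^{j+1}\ell).
$$
Choose $\Gamma$ large and then $\beta$ small, so that $(1-\frac\epsilon2)\Gamma^\beta+C\sum_je^{-\Gamma^j/C}\Gamma^{(j+1)\beta}\leq1$. Downward induction yields $o(\ell)\leq(\Gamma\ell/\sqrt t)^\beta$.
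\end{proof}

By \eqref{gauss} the lemma applies to a free particle. Denote the resulting exponent by $\alpha_0=\alpha_0(d,M)$, and put $\alpha:=\alpha_0/4$.

\begin{lemma}\label{lem_log}
Let $Y^i$, $i\in J$, be independent diffusions with generator $L-c\cdot\nabla$, where $|c|\leq R$. Let $F$ be $\lambda$-Lipschitz in each variable $y^i$. For $0\leq r\leq t\leq1$ put
\begin{equation}\label{v_def}
v(r,y):=\log\E_{r,y}\,e^{F(Y_t)}.
\end{equation}
Then, with $\varrho_i=|y^i-y'^i|+|r-r'|^{1/2}$ and $C=C(d,M,R,\lambda)$,
$$
|v(r,y)-v(r',y')|\leq C\sum_{i\in J}(\varrho_i^\alpha+\varrho_i).
$$
\end{lemma}

\begin{proof}
Change the starting time and point of one particle at a time. Integrating out the other particles preserves the Lipschitz constant in the remaining variable. So we may assume $|J|=1$.

By \eqref{gauss} and \eqref{girs}, $|v(r,y)-F(y)|\leq C\sqrt{t-r}$. This settles the cases $\varrho\geq1$ and $t-r\vee r'\leq\varrho$. Otherwise put $r''=r\vee r'+\varrho$ and normalize $F(y)=0$. By \eqref{girs} and \eqref{tv}, the two laws of $Y_{r''}$ differ by at most $C\varrho^{\alpha_0/2}$. The function $e^{v(r'',z)}\leq Ce^{\lambda|z-y|}$ has bounded second moment under both. By Cauchy--Schwarz, $|e^{v(r,y)}-e^{v(r',y')}|\leq C\varrho^{\alpha_0/4}$. Both exponentials are bounded below, and the claim follows.
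\end{proof}

\begin{lemma}\label{lem_lin}
Consider a fixed number of particles in media $\med_n\to\med$, with additional drifts $c_n(t,x)\to c(t,x)$ converging boundedly and a.e. Then the transition operators, applied to a bounded continuous function, converge locally uniformly. The limit depends only on $\med$ and $c$.
\end{lemma}

\begin{proof}
First let $\med_n$ be regular and $h\in C_c^\infty$. The solutions of the backward equations with terminal value $h$ are bounded in $L^\infty_tL^2\cap L^2_tW^{1,2}$, since $Q_n$ drops out of the energy identity. They are equicontinuous by \eqref{girs} and \eqref{tv}. So every limit point is a weak solution of the limiting equation in this class. By \cite{CLMS},
$$
|\langle Q\nabla u,\nabla\varphi\rangle|\leq C\|Q\|_{\rm BMO}\|\nabla u\|_2\|\nabla\varphi\|_2 .
$$
Therefore the energy identity holds for such a solution, and it is unique. The tail bounds from \eqref{gauss} and \eqref{girs} extend the convergence to bounded continuous $h$. This defines the diffusion in a general medium. A diagonal argument removes the regularity of $\med_n$.
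\end{proof}

\section{Proof of Theorem \ref{thm_est}}\label{est_sect}

We may assume $\kappa\leq\alpha/8$. In this section and in Sections \ref{pde_sect}--\ref{mf_sect}, the medium and the kernel are regular.

\subsection{Main estimates}

\begin{proposition}[Smoothing]\label{prop_pde}
Let $f$ solve \eqref{mf} for $t>s$, where $f_s$ is any probability measure. Then
$$
\|f_t\|_\infty\leq C(d,\theta)\min\{(t-s)^{-d/2},\|f_s\|_\infty\}.
$$
\end{proposition}

This is the only place where \eqref{K2} is used.

Let $\PP$ be the law of the system with some initial distribution at time $0$, and let $0\leq s_0\leq\frac12$. We say that \emph{condition $(P)$ holds on $[s_0,1]$ with constant $A$} if
\begin{align}
\E_{s,x}\sup_{0\leq r\leq h}|X^i_{s+r}-x^i|&\leq A\sqrt h&&\text{for all $s,x,i$ and }h\leq1,\tag{$P_1$}\label{P1}\\
\PP\Big(\min_{t\leq r\leq t+\rho^2}{\rm diam}\,X^S_r\leq\rho\Big)&\leq A\rho^{2|S|-2-\kappa}&&\text{for }2\leq|S|\leq5,\ t\in[s_0,1],\ \rho\leq1.\tag{$P_2$}\label{P2}
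\end{align}
We write $\epsilon_N$ for quantities that tend to $0$ as $N\to\infty$. They may depend on $A$ and on other fixed parameters, but not on the medium, the kernel or the initial distribution.

Put $\rho_N=N^{-4/\alpha}$. Divide $[s_0,1]$ into intervals $I$ of length $\rho_N^2$, the last one possibly shorter. Let $\tau_I$ be the first time in $I$ at which some two particles are within distance $\rho_N$, and $\tau_I=\infty$ if there is none. The \emph{bad} and \emph{good} times are
\begin{equation}\label{bad}
\Bad=\bigcup_I\,]\tau_I,\sup I],\qquad\Good=[s_0,1]\setminus\Bad .
\end{equation}
These sets are predictable. At almost every good time all distances exceed $\rho_N$.

\begin{proposition}[Comparison with independent particles]\label{prop_comp}
Assume $(P)$. Let $s_0\leq s<t\leq1$ and $J\subset\{1,\dots,N\}$. Let $c$ and $F$ be as in Lemma \ref{lem_log}, with $c$ smooth. They may depend on the path up to time $s$. Define $v$ by \eqref{v_def}, and put
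$$
\mathcal E_r=\int_{\Good\cap[s,r]}\sum_{i\in J}|b^i(X_u)-c(u,X^i_u)|^2du.
$$
Then, for $0<\vartheta<1$ and $w>0$, outside an event of probability $e^{-\vartheta w}+C(d,M,A,R,\lambda)N^{-1/2}$,
$$
v(r,X^J_r)\leq v(s,X^J_s)+\frac{\mathcal E_r}{4(1-\vartheta)}+w+1\quad\text{for all }r\in[s,t].
$$
If $\Bad$ is replaced by the empty set, this holds without $(P)$ and without the term $N^{-1/2}$.
\end{proposition}

\begin{proposition}[Mean-field limit]\label{prop_mf}
Assume $(P)$. Let $f^\eta$ solve \eqref{mf} with kernel $K_\eta$ and $f^\eta_{s_0}=\mu_{s_0}$. Alternatively, let $s_0=0$, let the $X^i_0$ be independent with density $f_0\leq A$, and let $f^\eta_0=f_0$.
\begin{enumerate}[label=(\roman*)]
\item We have $\sup_{s_0\leq t\leq1}\E\|\mu_t-f^\eta_t\|_*\leq\omega(\eta)+\epsilon_N$. Here $\epsilon_N$ may depend on $\eta$, and $\omega(\eta)\to0$ as $\eta\to0$, with $\omega$ depending only on $d,\theta,\Lambda,M,\kappa,A$.
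\item There is $C_*=C_*(d,\theta,\Lambda)$, \emph{independent of $A$}, such that for every $i$
$$
\E\int_\Good\big(|b^i(X_t)|-C_*(t-s_0)^{-1/2}\big)_+^2dt\leq\epsilon_N .
$$
\end{enumerate}
\end{proposition}

\subsection{Estimates at one scale}
Call a constant \emph{structural} if it depends only on $d,\theta,\Lambda,M,k,\kappa$.

\begin{lemma}\label{lem_one}
There are structural constants $R_1$, $C_1$ with the following property. Let $\PP=\PP_{0,x}$. Suppose that either $|K|\leq1$, or $(P)$ holds on $[\frac1{128},1]$ with constant $A$. Then, for any fixed $\xi>0$,
\begin{align}
\PP\Big(\sup_{1/64\leq r\leq1}|X^i_r-X^i_{1/64}|\geq R_1\Big)&\leq\frac18+\epsilon_N,\label{one_a}\\
\PP\Big(\min_{1-\rho^2\leq r\leq1}D(X_r)\leq\rho\Big)&\leq C_1\rho^{m-\kappa/2}+\epsilon_N,\qquad\xi\leq\rho\leq\frac12.\label{one_b}
\end{align}
\end{lemma}

\begin{proof}
We use Proposition \ref{prop_comp} with $c=0$, $t=1$, $s\geq\frac1{64}$ and $|J|\leq k$. By Proposition \ref{prop_mf}(ii),
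$$
\mathcal E_1\leq E_0:=k(10C_*^2+1)
$$
outside an event of probability $\epsilon_N$. If $|K|\leq1$, this bound holds surely with $\Bad=\emptyset$.

For \eqref{one_a} take $J=\{i\}$, $s=\frac1{64}$, $F(y)=|y-X^i_s|$, $\vartheta=\frac12$ and $w=6$. By Lemma \ref{lem_log}, $|v-F|\leq C(d,M)$. So the displacement is at most $2C+\frac12E_0+7$, outside probability $e^{-3}+\epsilon_N$.

For \eqref{one_b} let $J$ be the particles on which $D$ depends. Take $s=\frac12$ and
$$
m'=m-\frac\kappa4,\qquad F=-m'\log(\rho+D),\qquad\vartheta=\frac{m-\kappa/2}{m'}.
$$
Then $F$ is $(m/\xi)$-Lipschitz. Since $m'<m$, \eqref{gauss} gives $v(\frac12,\cdot)\leq\log\E D(Y_1)^{-m'}\leq C$. If $r\geq1-\rho^2$ and $D(y)\leq\rho$, then Jensen's inequality and \eqref{gauss} give
$$
v(r,y)\geq-m'\log\big(\rho+\E_{r,y}D(Y_1)\big)\geq m'\log\frac1\rho-C.
$$
Now take $w=m'\log\frac1\rho-C'$ with a large structural $C'$. If $w\leq0$, then \eqref{one_b} is trivial.
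\end{proof}

\subsection{Induction on scales}
We will fix structural constants $R_0$ and $\xi\in]0,\frac1{16}]$. Say that the system \emph{satisfies $(S_T)$} if the following two bounds hold for all $(s,x)$, all $0<\ell\leq\sqrt T$, and all $i$ and $D$ as in the theorem:
\begin{align}
\PP_{s,x}\Big(\sup_{0\leq r\leq\ell^2}|X^i_{s+r}-x^i|\geq R_0\ell\Big)&\leq\frac12,\label{S1}\\
\PP_{s,x}\Big(\min_{(t-\xi^2\ell^2)_+\leq r\leq t}D(X_{s+r})\leq\xi\ell\Big)&\leq\xi^{m-\kappa}\quad\text{if }0\leq t\leq\ell^2,\ \sqrt t\vee D(x)\geq\ell.\label{S2}
\end{align}

\emph{Step 1: consequences of $(S_T)$.} By continuity of the paths and the strong Markov property, \eqref{S1} iterates to
\begin{equation}\label{S1it}
\PP_{s,x}\Big(\sup_{0\leq r\leq\ell^2}|X^i_{s+r}-x^i|\geq jR_0\ell\Big)\leq2^{-j},\qquad j\in\mathbb N,\ \ell\leq\sqrt T .
\end{equation}
Next take $s=0$, and let $E(\rho)$ be the event in \eqref{coll}. Let $\ell\leq\ell_0:=\sqrt T\wedge(\sqrt t\vee D(x))$. On $E(\ell)$, let $\tau$ be the first time in $[(t-\ell^2)_+,t]$ at which $D(X_\tau)\leq\ell$. Then one of three things happens:
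\begin{itemize}
\item $D(X_\tau)=\ell$;
\item $t-\tau=\ell^2$;
\item $\tau=0$ and $t<\ell^2$, in which case $D(x)\geq\ell$.
\end{itemize}
In each case \eqref{S2} applies from $(\tau,X_\tau)$. Hence $\PP(E(\xi\ell))\leq\xi^{m-\kappa}\PP(E(\ell))$. Iterating from $\ell_0$, we get
\begin{equation}\label{S2it}
\PP_{0,x}(E(\rho))\leq\Big(\frac{\rho}{\xi\ell_0}\Big)^{m-\kappa}.
\end{equation}
So the theorem follows once $(S_T)$ is known for all $T$.

Moreover, $(S_{1/2})$ implies $(P)$ on $[\frac1{128},1]$ for every $\PP_{0,x}$, with a constant $A$ that depends only on $d$, $R_0$ and $\xi$. Indeed, \eqref{P1} follows from \eqref{S1it}. For \eqref{P2}, apply \eqref{S2it} at time $t+\rho^2$, with radius $3\rho$, to the subspace where the particles in $S$ coincide. Its codimension is $d(|S|-1)\geq2|S|-2$.

\smallskip
\emph{Step 2: choice of constants.} By \eqref{gauss} and \eqref{girs}, there is a structural $R_0\geq2R_1$ such that \eqref{S1} holds for $\ell=1$ whenever $|K|\leq1$. Then fix $\xi$ so small that, for all $1\leq m\leq dk$,
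\begin{equation}\label{xi}
C_1\xi^{\kappa/4}\leq\frac12,\qquad\xi^{\kappa/(2m)}\leq\frac12,\qquad2k\cdot2^{-\xi^{-\kappa/(4m)}/(2kR_0)}\leq\xi^m .
\end{equation}
This fixes $A$. Finally, choose $N_0$ so that in Lemma \ref{lem_one} we have $\epsilon_N\leq\frac14\xi^{dk}$ for $N\geq N_0$.

\smallskip
\emph{Step 3: $(S_T)$ implies $(S_{2T})$.} Let $\ell\leq\sqrt{2T}$. Rescale and shift so that $\ell=1$ and $s=0$. Then $(S_{1/2})$ holds, and Lemma \ref{lem_one} applies.

By \eqref{S1it} with $\ell=\frac18$ and $j=4$, the displacement on $[0,\frac1{64}]$ reaches $R_0/2$ with probability at most $\frac1{16}$. Together with \eqref{one_a} this gives \eqref{S1}.

For \eqref{S2}, first let $\xi^{\kappa/(4m)}\leq\sqrt t\leq1$. Rescale again so that $t$ becomes $1$; this preserves $(S_{1/2})$. Apply \eqref{one_b} with $\rho=\xi/\sqrt t\leq\xi^{1-\kappa/(4m)}\leq\frac12$. The probability is at most $C_1\xi^{m-3\kappa/4}+\epsilon_N\leq\xi^{m-\kappa}$.

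If $\sqrt t<\xi^{\kappa/(4m)}$, then $D(x)\geq1$. So one of $k$ particles has to move by $1/(2k)$ before time $t$. By \eqref{S1it} and \eqref{xi}, this has probability at most $\xi^m$.

\smallskip
\emph{Step 4: the first scale.} The kernel is regular, hence bounded. For $\ell\leq1/\|K\|_\infty$ the rescaled kernel is bounded by $1$. At these scales \eqref{S1} holds by the choice of $R_0$, and \eqref{S2} follows as in Step 3 from the first alternative of Lemma \ref{lem_one}. Thus $(S_T)$ holds for some $T>0$, and by Step 3 for all $T$. \qed

\section{Proof of Theorem \ref{thm_wp}}

We use Theorem \ref{thm_est} with $k=5$, and with $\Lambda$ enlarged so that the class contains the mollified kernels.

\subsection{H\"older continuity}\label{holder_sub}
Take first $\kappa=\alpha/8$. For $2\leq n\leq N$, consider $n$ particles with regular data and the same pair interaction $K/N$. This system also satisfies \eqref{tail} and \eqref{coll}. To see this, start the other $N-n$ particles far away and send them to infinity: their contribution to the drift tends to zero.

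We claim that it satisfies \eqref{tv}, with an exponent $\beta_n$ and a constant that depend on $n$ but not on $N$. Condition (a) of Lemma \ref{lem_osc} is \eqref{tail}. In (b) we may take $\ell=1$ and $s_0=0$. By \eqref{tail} and \eqref{coll}, there are $R$ and $\zeta>0$ such that, with probability at least $\frac12$, we have $X_2\in B_R(x_0)$ and all distances at time $2$ exceed $\zeta$.

Start $n$ free particles from such a configuration at time $2$. By \eqref{gauss}, they are in $E$ at time $3$ with probability at least some $c_1>0$. Let $Z$ be the difference of two of them, and let $\zeta'\leq\zeta/4$. By \eqref{gauss},
$$
\E\int_2^4\one_{\{|Z_r|\leq2\zeta'\}}dr\leq C_\zeta\,\zeta'^d .
$$
On the other hand, after a time at which $|Z|=\zeta'$, the expected time spent in $B_{2\zeta'}$ during the next unit interval is at least $c\zeta'^d\int_{\zeta'^2}^1r^{-d/2}dr$. This integral diverges as $\zeta'\to0$, since $d\geq2$. So, for small $\zeta'$, with probability at least $c_1/2$ the free particles stay $\zeta'$ apart and end in $E$. Along such paths the interaction is bounded by $\sqrt n\Lambda/\zeta'$. Now \eqref{girs} gives (b), and the claim follows.

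Put $\beta=\frac12(\alpha_0\wedge\beta_2)$. This number does not depend on $N$. Apply Theorem \ref{thm_est} again with $\kappa=\frac\alpha8\wedge\frac\beta2$, and fix any $N$ above both thresholds. From now on, constants in this section may depend on $N$.

\subsection{Stability with respect to the kernel}

\begin{lemma}\label{lem_stab}
Let $t>0$, $\epsilon>0$, and let $h:\R^{dN}\to[0,1]$ be Lipschitz. There is $\rho>0$ with the following property. If $\med$, $K$, $K'$ are regular members of our classes and $|K-K'|\leq\rho$ outside $B_\rho$, then
$$
\sup_x|\E_{0,x}h(X_t)-\E'_{0,x}h(X_t)|\leq\epsilon .
$$
\end{lemma}

\begin{proof}
Let $u(r,y)=\E'_{r,y}h(X_t)$. By Section \ref{holder_sub} with $n=N$ and by \eqref{tail}, $u$ has a modulus of continuity on $[0,t]\times\R^{dN}$ that does not depend on the data. So, for small $\delta$, the expected absolute increments of $u(r,X_r)$ over $[0,\delta]$ and $[t-\delta,t]$ add up to at most $\epsilon/4$.

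Let $D_2(y)$ be the second smallest of the distances $|y^i-y^j|$, $i<j$, and put
$$
\sigma=\inf\{r\geq\delta\mid D_2(X_r)\leq\zeta\}\wedge(t-\delta).
$$
Sum \eqref{coll}, with $m=2d$, over time intervals of length $\zeta^2$. This gives $\PP(\sigma<t-\delta)\leq C\zeta^{2d-2-\kappa}$. Fix $\zeta$ so that this is at most $\epsilon/4$. It remains to show that $\E u(\sigma,X_\sigma)-\E u(\delta,X_\delta)\to0$ as $\rho\to0$, uniformly in the data.

We first improve the H\"older exponent near a simple collision. If $r\leq t-\delta$ and $D_2(y)\geq\zeta$, then
\begin{equation}\label{loc_hol}
|u(r,y)-u(r',y')|\leq C\varrho^\beta,\qquad\varrho=|y-y'|+|r-r'|^{1/2}.
\end{equation}
We may assume that $\varrho$ is small. Run the system from both points until time $r\vee r'+\varrho$. Compare it with the decoupled system in which the closest pair of $y$ interacts and all other particles are free. Until some particle moves by $\zeta/8$, the two drifts differ by at most $C/\zeta$. By \eqref{tail} and \eqref{girs}, decoupling changes each law by at most $C\sqrt\varrho$. The decoupled system is a product, so \eqref{tv} bounds the distance between its two laws by $C\varrho^{\beta_2/2}+C\varrho^{\alpha_0/2}$. This proves \eqref{loc_hol}.

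Define $\tau_I$, $\Bad$ and $\Good$ as in \eqref{bad}, but on $[\delta,t-\delta]$ and with $\rho$ in place of $\rho_N$. Let $\Sigma$ be the sum of the oscillations of $u(r,X_r)$ over the intervals $[\tau_I,\sup I]$ with $\tau_I<\sigma$. By \eqref{coll}, the expected number of these intervals is at most $C\rho^{-\kappa}$. The strong Markov property, \eqref{loc_hol} and \eqref{tail} give $\E\Sigma\leq C\rho^{\beta-\kappa}$.

By It\^o's formula,
$$
du(r,X_r)=-(b-b')\cdot\nabla u\,dr+dM_r,\qquad d\langle M\rangle_r\geq2|\nabla u|^2dr .
$$
At almost every good time $|b-b'|\leq\sqrt N\rho$. Put $\mathcal I=\E\int_{\Good\cap[\delta,\sigma]}|\nabla u|^2dr$, which is finite for regular data. Apply It\^o's formula to $u^2$ on the good times, and bound the increments of $u^2$ on the bad times by $2\Sigma$. We obtain
$$
2\mathcal I\leq1+2\E\Sigma+2\rho\sqrt{Nt\,\mathcal I},
$$
so $\mathcal I\leq C$. The same splitting for $u$ gives
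$$
|\E u(\sigma,X_\sigma)-\E u(\delta,X_\delta)|\leq\E\Sigma+\rho\sqrt{Nt\,\mathcal I}\leq C\rho^{\beta-\kappa}+C\rho .
$$
This tends to zero because $\kappa<\beta$.
\end{proof}

\subsection{Passing to the limit}
Let $(\med_n,K_n)$ be an approximation. By \eqref{K1}, $K_n\to K$ and $K_\eta\to K$ uniformly outside every ball $B_\rho$. Let $h$ be bounded and Lipschitz. By Lemma \ref{lem_stab}, for small $\eta$ and large $n$, the transition operator of $(\med_n,K_n)$ applied to $h$ is uniformly close to that of $(\med_n,K_\eta)$. For fixed $\eta$ the latter converges by Lemma \ref{lem_lin}, and its limit does not depend on the approximation. Hence $P^n_{s,t}h$ converges to a limit that does not depend on the approximation either. The convergence is locally uniform by Section \ref{holder_sub}.

By \eqref{tail} the path laws are tight. By the Markov property their finite-dimensional distributions converge. This proves (i).

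The bounds \eqref{tail}, \eqref{coll} and \eqref{tv} pass to the limit. The first and the last give the Feller and strong Feller properties. Off the collision set the drifts $b_n$ are locally bounded, the $Q_n$ are bounded in $L^2_{\rm loc}$, and the solutions $P^n_{s,t}h$ are bounded. So Caccioppoli's inequality bounds their gradients in $L^2_{\rm loc}$, and the backward equation passes to the limit. This proves (ii).

Summing \eqref{coll} over time intervals shows that the system comes within $\rho$ of the subspace, during a compact time interval after $s$, with probability at most $C\rho^{m-2-\kappa}$. Taking $m=d$ and $m=2d$ gives (iii).

For (iv) take $\med_n=(I,0)$. By \eqref{coll}, $\sup_n\E^n\int_s^t|X^i_r-X^j_r|^{-3/2}dr<\infty$. So the drifts are uniformly integrable, and the martingale problem passes to the limit. \qed

\section{Proofs of Theorems \ref{thm_chaos} and \ref{thm_sharp}}\label{chaos_sect}

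\begin{proof}[Proof of Theorem \ref{thm_chaos}]
By scaling it suffices to work on $[0,1]$. Let $f^{\eta,n}$ solve \eqref{mf} with data $\med_n$, $(K_n)_\eta$ and initial value $f_0$. By Proposition \ref{prop_pde} and \eqref{pot}, these densities and their drifts are uniformly bounded. So the curves $f^{\eta,n}$ are tight and weakly equicontinuous. Along a convergent sequence with $\eta\to0$ and $n\to\infty$, the drifts converge boundedly and pointwise to $K*f$, where $f$ is the limit. By Lemma \ref{lem_lin}, $f$ is a bounded solution. It inherits the bound $Ct^{-d/2}$.

Let $g$ be another bounded solution. Apply Girsanov's theorem in the media $\med_n$ to the drifts $K*f$ and $K*g$. Lemma \ref{lem_lin} and lower semicontinuity of the entropy give
$$
H(f_t|g_t)\leq\frac14\int_0^t\langle f_r,|K*(f_r-g_r)|^2\rangle\,dr\leq C\int_0^tH(f_r|g_r)\,dr .
$$
The last step is Lemma \ref{lem_hell} below, since $K*(f-g)$ is bounded. Hence $f=g$. It follows that $f^{\eta,n}_t\to f_t$, uniformly in $t$, as $\eta\to0$ and $n\to\infty$.

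Now let the $X^i_0$ be independent with density $f_0$. If $D$ is the distance to a subspace on which several particles coincide, then $\PP(D(X_0)\leq\rho)\leq C\rho^m$. So $\E D(X_0)^{-(m-\kappa)}\leq C$. By Theorem \ref{thm_est}, condition $(P)$ holds on $[0,1]$ for the approximating systems, with $A$ independent of $n$ and of large $N$. Apply Proposition \ref{prop_mf}(i), and let $n\to\infty$, then $N\to\infty$, then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
Denote the supremum by $\omega(\rho)$, and suppose that $\omega(\rho)\to0$ as $\rho\to0$. Let $(t_0,x_0)$ be an $L^2$ Lebesgue point of $Q$ with respect to parabolic cylinders. Then
$$
Q(t_0+\ell^2\cdot,x_0+\ell\,\cdot)-Q(t_0,x_0)\to0\quad\text{in }L^2_{\rm loc}\text{ as }\ell\to0 .
$$
The same rescaling turns the kernel with parameter $\ell\varepsilon$ into the kernel with parameter $\varepsilon$. By Lemma \ref{lem_lin}, the bound $\omega(\rho)$ therefore holds also for $Q=0$.

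Take $Q=0$ and start all particles at the origin. By It\^o's formula and exchangeability,
$$
\E\sum_i|X^i_1-\bar X_1|^2=(N-1)\int_0^1\Big(2d-\theta+\theta\,\E\frac{\varepsilon^2}{\varepsilon^2+|X^1_t-X^2_t|^2}\Big)dt .
$$
For each $t>0$ the expectation under the integral tends to $0$ as $\varepsilon\to0$, because $\omega(0+)=0$. Since $\theta\geq2d$, we get $X^1_1-X^2_1\to0$ in $L^2$. This forces $\omega\equiv1$, a contradiction.
\end{proof}

\section{Proof of Proposition \ref{prop_pde} (Smoothing)}\label{pde_sect}

For $w>0$ let $r$ be defined by $|B_r|=w$, and put
$$
\mathsf M_f(w)=\sup_{|E|=w}\int_Ef=\int_{B_r}f^* .
$$
We use three standard facts.
\begin{enumerate}[label=(R\arabic*)]
\item Riesz's inequality \cite[Theorem 3.7]{LL}: $\int_EV*f\leq\int_{B_r}V^**f^*$ if $V,f\geq0$ and $|E|=|B_r|$.
\item Suppose that $\int_{B_r}f^*\leq\nu(B_r)+\mathsf e$ for all $r$, where $\nu$ is a measure. If $\varphi\geq0$ is radially nonincreasing and vanishes at infinity, then $\int f^*\varphi\leq\int\varphi\,d\nu+\mathsf e\|\varphi\|_\infty$. This is the layer-cake formula.
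\item If $a=a(x)\geq I$ is regular and $f\geq0$, then $\mathsf M_{e^{h\nabla\cdot a\nabla}f}\leq\mathsf M_{e^{h\Delta}f^*}$. See \cite{Ba,ATL} for the Dirichlet problem, and exhaust $\R^d$ by balls.
\end{enumerate}

\emph{Step 1: the barrier.} Let $g=g_\lambda=c_d\lambda^d(\lambda^2+|x|^2)^{-d}$ be normalized to have mass one. Then
\begin{equation}\label{bubble}
\frac{x}{|x|^2}*g=\frac{x}{\lambda^2+|x|^2},\qquad\nabla g=-2d\,\frac{x}{\lambda^2+|x|^2}\,g .
\end{equation}
For the first identity, note that $g_1$ is the stereographic image of the uniform measure on $S^d$. The chordal distance is $2|x-y|(1+|x|^2)^{-1/2}(1+|y|^2)^{-1/2}$, and the mean of its logarithm does not depend on $x$. So $\log|\cdot|*g_1=\frac12\log(1+|x|^2)+{\rm const}$.

Fix $p\in]1,2d/\theta[$, and define $\Gamma$ by $p\int_{B_\Gamma}g_1=1$. For $t>s$ the solution is smooth, and $f\in C^1(]s,\infty[,L^1)$ with $f_t\in W^{2,1}\cap L^\infty$. Fix $t_0>s$, and define $\lambda(t)$ by
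$$
|B_{\Gamma\lambda(t_0)}|=\|f_{t_0}\|_\infty^{-1},\qquad\lambda\lambda'=\frac{2d-p\theta}{1+4\Gamma^2}.
$$
Put
$$
G(t,w)=p\int_{B_r}g_{\lambda(t)},\qquad\mathsf e(t)=\sup_{w\geq0}\big(\mathsf M_{f_t}(w)-G(t,w)\big)\geq0 .
$$
The function $\mathsf e$ is continuous. Since $G(t_0,\cdot)$ is concave, $G(t_0,w)\geq1\wedge w\|f_{t_0}\|_\infty$. So $\mathsf e(t_0)=0$.

It suffices to prove $\mathsf e\equiv0$. Indeed, letting $w\to0$ then gives $\|f_t\|_\infty\leq pc_d\lambda(t)^{-d}$, and the proposition follows as $t_0\downarrow s$.

\smallskip
\emph{Step 2: compression of volume.} Fix $t$ and put $c=q(t,\cdot)+K*f_t$. Let $V=(\Div K)_+$ and $W=\Div(x/|x|^2)$. For $|E|=|B_r|$, apply in turn (R1), then (R2) with \eqref{K2}, then (R2) with the definition of $\mathsf e$:
\begin{align*}
\int_E\Div c&\leq\int V^*(\one_{B_r}*f_t^*)\leq\theta\int f_t^*(\one_{B_r}*W)\\
&\leq p\theta\int_{B_r}W*g+\theta\,\mathsf e\,W(B_r)
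=p\theta\frac{r|\partial B_r|}{\lambda^2+r^2}+\theta\,\mathsf e\,d\omega_dr^{d-2}=:\beta(w).
\end{align*}
Here we used \eqref{bubble}, and the fact that a convolution of radially nonincreasing functions is radially nonincreasing. Let $T_h$ be the flow of $-c$. Then $\frac d{dh}|T_h^{-1}E|\leq\beta(|T_h^{-1}E|)$, so
$$
|T_h^{-1}E|\leq w+h\beta(w)+o(h),
$$
uniformly over sets $E$ of bounded measure $w$.

\smallskip
\emph{Step 3: comparison.} Let $S_h=e^{h\nabla\cdot a(t)\nabla}$. By the equation, $f_{t+h}=(T_h)_\#S_hf_t+o(h)$ in $L^1$. By (R3) and (R2),
$$
\mathsf M_{S_hf_t}(w)\leq p\int_{B_r}e^{h\Delta}g+\mathsf e=G(t,w)+\mathsf e+hp|\partial B_r|g'(r)+o(h).
$$
We combine this with Step 2, \eqref{bubble} and $\partial_wG=pg(r)$. Uniformly for $r\leq2\Gamma\lambda$,
$$
\mathsf M_{f_{t+h}}(w)\leq G(t,w)+\mathsf e+hp\,g(r)\Big[-(2d-p\theta)\frac{r|\partial B_r|}{\lambda^2+r^2}+C\mathsf e\,r^{d-2}\Big]+o(h).
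$$
On the other hand, $\partial_tG=-p\frac{\lambda'}\lambda r|\partial B_r|g(r)$, and $\frac{\lambda'}\lambda\leq\frac{2d-p\theta}{\lambda^2+r^2}$ for such $r$. Therefore
$$
\mathsf M_{f_{t+h}}(w)-G(t+h,w)\leq(1+Ch\lambda^{-2})\,\mathsf e(t)+o(h).
$$
For $r>2\Gamma\lambda$ and small $h$ we have $G(t+h,w)\geq1\geq\mathsf M_{f_{t+h}}(w)$. So the upper right derivative of $\mathsf e$ is at most $C\lambda(t_0)^{-2}\mathsf e$, and $\mathsf e\equiv0$. \qed

\section{Proof of Proposition \ref{prop_comp} (Comparison)}

Write $V_r=v(r,X^J_r)$ and $\beta^i=b^i(X_r)-c(r,X^i_r)$. The function $e^v$ solves the backward equation of the independent particles. So It\^o's formula gives
$$
dV_r=-\sum_{i\in J}\big(|\sqrt a\,\nabla_iv|^2+\beta^i\cdot\nabla_iv\big)dr+\sqrt2\sum_{i\in J}\sqrt a\,\nabla_iv\cdot dB^i_r,
$$
where $a$ is evaluated at $(r,X^i_r)$. Since $a\geq I$,
$$
-\vartheta(1-\vartheta)|\sqrt a\,\nabla_iv|^2-\vartheta\beta^i\cdot\nabla_iv\leq\frac{\vartheta}{4(1-\vartheta)}|\beta^i|^2 .
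$$
Hence
$$
\exp\Big(\vartheta\int_s^r\one_\Good\,dV-\frac{\vartheta\,\mathcal E_r}{4(1-\vartheta)}\Big)
$$
is a positive supermartingale that starts at $1$. It ever exceeds $e^{\vartheta w}$ with probability at most $e^{-\vartheta w}$.

It remains to bound $\sup_r|\int_s^r\one_\Bad\,dV|$. This is at most the sum $\Sigma$ of the oscillations of $V$ over the intervals $[\tau_I,\sup I]\cap[s,t]$. By Lemma \ref{lem_log}, \eqref{P1} and the strong Markov property, each oscillation has conditional expectation at most $CN\rho_N^\alpha$ at time $\tau_I$. By \eqref{P2}, $\PP(\tau_I<\infty)\leq AN^2\rho_N^{2-\kappa}$. There are at most $2\rho_N^{-2}$ intervals. Since $\rho_N^\alpha=N^{-4}$ and $\rho_N^{-\kappa}\leq N^{1/2}$,
$$
\PP(\Sigma>1)\leq\E\Sigma\leq CN^3\rho_N^{\alpha-\kappa}\leq CN^{-1/2}.\qquad\qed
$$

\section{Proof of Proposition \ref{prop_mf} (Mean-field limit)}\label{mf_sect}

We need two lemmas. The second uses the chain rule for entropy as in \cite{DE}.

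\begin{lemma}\label{lem_hell}
Let $|\widetilde K|\leq\Lambda U_\eta$, $\eta\geq0$. Let $f$ be a probability measure with $\Lambda\|U_\eta*f\|_\infty\leq R$. Then every probability measure $\nu$ satisfies
$$
\big\langle\nu,|\widetilde K*(\nu-f)|^2\wedge1\big\rangle\leq C(1+R^2)H(\nu|f).
$$
\end{lemma}

\begin{proof}
We may assume $\nu=(1+\varphi)^2f$ with $\varphi\geq-1$. Then $\langle f,\varphi^2\rangle$ is the squared Hellinger distance, so it is at most $H(\nu|f)$. We have $\nu\leq2f+2\varphi^2f$ and $\nu-f=2\varphi f+\varphi^2f$. Also $|y+z|^2\wedge1\leq2|y|^2+2|z|$. So the left-hand side is at most
$$
2\langle f,\varphi^2\rangle+16\big\langle f,|\widetilde K*(\varphi f)|^2\big\rangle+4\big\langle f,|\widetilde K*(\varphi^2f)|\big\rangle .
$$
By Schur's test and Fubini's theorem, this is at most $(2+16R^2+4R)\langle f,\varphi^2\rangle$.
\end{proof}

\begin{lemma}\label{lem_ld}
Let $Y^1,\dots,Y^N$ be independent with laws $f_i$. Put $f=\frac1N\sum_if_i$ and $\mu_Y=\frac1N\sum_i\delta_{Y^i}$. Let $\Phi$ be a function of probability measures that is $\lambda$-Lipschitz for $\|\cdot\|_*$ and satisfies $\Phi\leq H(\cdot|f)$. Then
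$$
\log\E e^{N\Phi(\mu_Y)}\leq\lambda N\epsilon_N,
$$
where $\epsilon_N$ depends only on $d$ and $N$.
\end{lemma}

\begin{proof}
Let $\widetilde\PP$ have density proportional to $e^{N\Phi(\mu_Y)}$. Under $\widetilde\PP$, let $\nu_i$ be the conditional law of $Y^i$ given $Y^1,\dots,Y^{i-1}$, and put $\nu=\frac1N\sum_i\nu_i$. By the chain rule and joint convexity,
$$
H(\widetilde\PP|\PP)=\sum_i\widetilde\E H(\nu_i|f_i)\geq N\widetilde\E H(\nu|f)\geq N\widetilde\E\Phi(\nu).
$$
Therefore
$$
\log\E e^{N\Phi(\mu_Y)}=N\widetilde\E\Phi(\mu_Y)-H(\widetilde\PP|\PP)\leq\lambda N\widetilde\E\|\mu_Y-\nu\|_* .
$$
Put $\sigma=\mu_Y-\nu$. For every $\delta>0$,
$$
\|\sigma\|_*\leq2\delta+\|\gamma_\delta*\sigma\|_{2d/(2d-1)}\leq2\delta+2\|\gamma_\delta*\sigma\|_2^{1/d}.
$$
The functions $\gamma_\delta*(\delta_{Y^i}-\nu_i)$ are martingale differences in $L^2(\R^d)$. So $\widetilde\E\|\gamma_\delta*\sigma\|_2^2\leq C\delta^{-d}/N$. Now take $\delta=N^{-1/(2d)}$.
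\end{proof}

In Steps 1--3, constants may depend on $A$ but not on $\eta\in]0,1[$, while $\epsilon_N$ may depend on $\eta$. We write $f=f^\eta$.

\smallskip
\emph{Step 1: the short-range part of the drift.} We claim that
\begin{equation}\label{short}
\E\int_\Good|b^i(X_t)-K_\eta*\mu_t(X^i_t)|^2dt\leq C\eta^{1/5}+\epsilon_N .
\end{equation}
Put $r_j=|X^i_t-X^j_t|$. The difference inside the integral is
$$
\frac1N\sum_{j\neq i}(K-K_\eta)(X^i_t-X^j_t)-\frac1NK_\eta(0).
$$
The last term tends to zero. Expand the square of the sum. By \eqref{P2}, the diagonal terms contribute at most
$$
\frac CN\max_j\E\,r_j^{-2}\one_{\{r_j\geq\rho_N\}}\leq\frac CN\rho_N^{-\kappa}\leq CN^{-1/2}.
$$
For $j\neq l$ and $0<u\leq u'\leq1$, \eqref{P2} and $\kappa\leq\frac18$ give
$$
\PP(r_j\wedge1\leq u,\ r_l\wedge1\leq u')\leq C\min\{u^{2-\kappa},u'^{\,4-\kappa}\}\leq C(uu')^{5/4}.
$$
Summing over dyadic $u$, $u'$ yields $\E(r_jr_l)^{-11/10}\leq C$. By \eqref{moll}, the off-diagonal terms contribute at most $C\eta^{1/5}$. This proves \eqref{short}.

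\smallskip
\emph{Step 2: bounds on potentials.} Let $n(\rho)=\sup_{t\in[s_0,1]}\sup_z\mu_t(B_\rho(z))$. Count the $5$-tuples of particles in a ball. Tuples with a repeated index have total weight at most $10/N$. For the others, sum \eqref{P2} over time intervals. This gives
$$
\E\,n(\rho)^5\leq\frac{10}N+C\rho^{6-\kappa},\qquad\text{so}\qquad\E\,n(\rho)\leq C(N^{-1/5}+\rho^{11/10}).
$$
Summing $n(\rho)/\rho$ over dyadic $\rho\in[\eta,1]$, we obtain
$$
\E\sup_t\|U_\eta*\mu_t\|_\infty\leq C+\epsilon_N .
$$
For large $R$ define
$$
\Omega_0=\{\|U_\eta*f_{s_0}\|_\infty\leq R\},\qquad\Omega=\Omega_0\cap\big\{\sup_t\|U_\eta*\mu_t\|_\infty\leq R\big\}.
$$
For either choice of the initial value, $\PP(\Omega^c)\leq C/R+\epsilon_N$. The event $\Omega_0$ is determined at time $s_0$. We claim that on $\Omega_0$
\begin{equation}\label{f_pot}
\sup_{t\geq s_0}\|U_\eta*f_t\|_\infty\leq CR .
\end{equation}
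Let $Y$ have generator $L-c\cdot\nabla$, where $c=K_\eta*f$. Suppose that $|c|\leq R'$ on $[s_0,t]$ and $R'^2(t-s_0)\leq1$. Since $\frac32<d$, \eqref{girs} and \eqref{gauss} give
$$
\E_{s_0,y}U_\eta(z-Y_t)\leq C_2U_\eta(z-y),\qquad C_2=C_2(d,M)\geq1 .
$$
Hence $\|U_\eta*f_t\|_\infty\leq C_2R$. By \eqref{moll}, $|c|\leq C\Lambda\|U_\eta*f_t\|_\infty$. Take $R'=2C\Lambda C_2R$. By continuity in $t$, the bound $C_2R$ then persists up to time $s_0+R'^{-2}$. At later times \eqref{f_pot} follows from Proposition \ref{prop_pde} and \eqref{pot}.

\smallskip
\emph{Step 3: Gronwall's inequality.} On $\Omega_0$ define
$$
\Phi_t(\nu)=c_R\Big(\big\langle\nu,|K_\eta*(\nu-f_t)|^2\wedge1\big\rangle+\|\nu-f_t\|_*^2\Big).
$$
By Lemma \ref{lem_hell}, \eqref{f_pot} and Pinsker's inequality, there is $c_R>0$, \emph{independent of $\eta$}, such that $\Phi_t\leq H(\cdot|f_t)$.

The functions $K_\eta(z-\cdot)$ and $|K_\eta*(\nu-f_t)|^2\wedge1$ have their $L^\infty$, Lipschitz and $L^{2d}$ norms bounded by a constant $C_\eta$. So $\Phi_t$ is $\lambda$-Lipschitz for $\|\cdot\|_*$, with $\lambda=\lambda(\eta,R)$. Moving one particle by $\varrho$ changes the empirical measure by at most $\varrho/N$. Therefore $F(y)=N\Phi_t(\mu_y)$ is $\lambda$-Lipschitz in each variable.

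Apply Proposition \ref{prop_comp} with this $F$ and with
$$
J=\{1,\dots,N\},\quad s=s_0,\quad c=K_\eta*f,\quad\vartheta=\tfrac12,\quad w=\sqrt N .
$$
Off $\Omega_0$ we set $F=0$ and $c=0$.

If $f_{s_0}=\mu_{s_0}$, the independent particles started from $X_{s_0}$ have mean law $f_t$ at time $t$. Lemma \ref{lem_ld} then gives $v(s_0,X_{s_0})\leq N\epsilon_N$. If the initial positions are independent with law $f_0$, the same lemma gives $\E e^{v(0,X_0)}\leq e^{N\epsilon_N}$. Then $v(0,X_0)\leq N\epsilon_N+\sqrt N$ outside probability $e^{-\sqrt N}$. In both cases, for each $t$, on $\Omega_0$ and outside an event of probability $\epsilon_N$,
$$
\Phi_t(\mu_t)\leq\epsilon_N+\frac{\mathcal E_t}{2N}.
$$

On $\Omega$ we have $|K_\eta*(\mu_r-f_r)|\leq CR$. So the truncation in $\Phi_r$ costs only a factor $CR^2$:
$$
\frac{\mathcal E_t}N\leq\frac2N\sum_i\int_\Good|b^i(X_r)-K_\eta*\mu_r(X^i_r)|^2dr+\frac{CR^2}{c_R}\int_{s_0}^t\Phi_r(\mu_r)\,dr .
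$$
Put $y(t)=\E\,\one_\Omega\Phi_t(\mu_t)$. Since $\Phi_t$ is bounded, \eqref{short} yields
$$
y(t)\leq C\eta^{1/5}+\epsilon_N+C_R\int_{s_0}^ty(r)\,dr,
$$
with $C_R$ independent of $\eta$. By Gronwall's inequality,
$$
\E\|\mu_t-f_t\|_*\leq\frac CR+C_R'\,\eta^{1/10}+\epsilon_N .
$$
Minimizing over $R$ gives (i).

\smallskip
\emph{Step 4: proof of (ii).} Let $0<\eta,\eta'<1$. By \eqref{moll}, \eqref{pot} and Proposition \ref{prop_pde},
$$
\|K_{\eta'}*f^\eta_t\|_\infty\leq C_*(t-s_0)^{-1/2},\qquad C_*=C_*(d,\theta,\Lambda).
$$
Therefore
$$
\big(|b^i(X_t)|-C_*(t-s_0)^{-1/2}\big)_+\leq|b^i(X_t)-K_{\eta'}*\mu_t(X^i_t)|+C_{\eta'}\|\mu_t-f^\eta_t\|_* .
$$
Square, integrate over $\Good$ and take expectations. Use \eqref{short} with $\eta'$ for the first term. For the second use (i) and $\|\mu_t-f^\eta_t\|_*\leq2$. Finally let $N\to\infty$, then $\eta\to0$, then $\eta'\to0$. \qed

\end{document}
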